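\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Emergent dark energy from a deformed conformal theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conformal theory shifted from its fixed point may cool to a limiting temperature and leave behind a positive energy density. This unparticle model of dark energy rests on the first correction to the conformal equation of state, used where it is as large as the leading term. We establish the mechanism to all orders in the deformation for an infinite class of large-$N$ theories defined by gravity duals. The fluid is thermodynamically stable all the way down to a temperature $T_c>0$, where its entropy vanishes. We give a necessary and sufficient condition for the remaining energy density $\rho_\infty$ to be positive. For every anomalous exponent $-4<\delta<0$ we find a model whose parameters are known in closed form, with $\rho_\infty=256\,\sigma T_c^4/[27(4+\delta)(8+\delta)]$. In these models the bound on $N_{eff}$ implies $1+w<3.6\times10^{-4}$ today, uniformly in $\delta$.
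\end{abstract}

\maketitle

\section{Introduction}

Supernovae \cite{Riess,Perlmutter} and the CMB \cite{Planck} indicate that about $70\%$ of the present energy density is Dark Energy (DE), with an equation of state close to that of a cosmological constant (CC). Artymowski, Ben-Dayan and Kumar \cite{ABK} proposed that it emerges from the thermodynamics of a conformal field theory (CFT) away from its fixed point. They used the unparticle equation of state \cite{GW,ABK0}
\be
\rho=\sigma T^4+B\,T^{4+\delta},\qquad p=\frac{\sigma}{3}T^4+\frac{B}{3+\delta}T^{4+\delta}. \label{trunc}
\ee
For $B<0$ and $-3<\delta<0$ the entropy density $s=(\rho+p)/T$ vanishes at a temperature $T_1$, given by $T_1^{\delta}=-4(3+\delta)\sigma/[3(4+\delta)B]$. The expanding Universe cannot cool the fluid below $T_1$. Its energy density freezes at $-\delta\,\sigma T_1^4/[3(4+\delta)]>0$, although \eqref{trunc} has no constant term. Later work debated the allowed parameters \cite{AvP,More}, derived a consistency relation between $w=p/\rho$ and $N_{eff}$ \cite{More}, and fitted the model to data \cite{BK}.

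All of these studies use \eqref{trunc}, which contains the first two terms of an expansion in $T^\delta$. At $T_1$ the second term cancels the whole entropy of the first, so the expansion has no small parameter there. Ref.~\cite{More} notes that higher orders could change the conclusion, and Ref.~\cite{ABK} leaves open the calculation of $\sigma$, $B$ and $\delta$ in a definite theory.

Holography gives access to this regime. G\"ursoy \cite{Gursoy}, following \cite{GKMN}, showed that black branes reach zero entropy at a nonzero temperature when the bulk potential has linear dilaton asymptotics. That analysis is local near the endpoint, and measures energies relative to the vacuum. Fichet, Meg\'ias and Quir\'os \cite{FMQ} used such backgrounds to obtain dark radiation and dark matter, with the CC tuned to zero. The cosmology of holographic flows between two CFTs was studied numerically in \cite{VRZ}, with vanishing vacuum energy. These works do not address the two further things that emergent DE needs. A stable branch must connect the hot CFT to the limiting temperature, and the energy left at its end must be positive when no CC is put in.

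We prove the first property for a class of holographic theories and determine exactly when the second holds. We then give a solvable example for each $\delta$ and derive its cosmology. The theories are bottom-up models, and are not Banks-Zaks gauge theories. We work at leading order in large $N$, that is in classical five-dimensional gravity, and make no expansion in the deformation.

\section{Deformed CFT at finite temperature}

Consider a CFT deformed by an operator of dimension $\Delta$ with a constant coupling $J>0$. We write
\be
\epsilon=4-\Delta,\qquad \omega=\Delta-2,\qquad \delta=-2\epsilon .
\ee
In units of the AdS radius the dual action is
\be
S=\frac{1}{16\pi G}\int d^5x\sqrt{-\det g_{MN}}\left[R-\frac34(\partial\varphi)^2+\frac34U(\varphi)\right],\qquad U=W^2-W'^2,
\ee
with the Gibbons-Hawking term and the counterterm $-\frac{3}{32\pi G}\int W$ on the boundary. Here $1/G\propto N^2$, and a prime denotes $d/d\varphi$. The field $\varphi$ represents the deforming operator, and is not a four-dimensional quintessence field. We define the slope $g=U'/U$ and impose three conditions:
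\begin{itemize}
\item[(A)] $W$ is even and real analytic, $W=4+\frac12\epsilon\varphi^2+\dots$ with $0<\epsilon<2$, and $U>0$.
\item[(B)] $0<2g'\le 1-g^2$. At $\varphi=0$ the upper limit is the Breitenlohner-Freedman bound.
\item[(C)] $\int_0^\infty(1-g)\,d\varphi<\infty$. This is the linear dilaton behavior $U\propto e^{\varphi}$ at large $\varphi$.
\end{itemize}
We shall show that every such theory has the following properties.
\begin{itemize}
\item[(i)] At high temperature $p/T^4$ is a convergent power series in $J^2T^\delta$. Its first two terms give \eqref{trunc}, with
\be
\sigma=\frac{3\pi^3}{16G},\qquad \frac{B}{3+\delta}=-\frac{4+\delta}{4}\,\pi^\delta\,\mathcal R\,\sigma J^2,\qquad
\mathcal R=\frac{\Gamma(\Delta/4)^2\,\Gamma(2-\Delta/2)}{\Gamma(1-\Delta/4)^2\,\Gamma(\Delta/2)}>0 . \label{B}
\ee
\item[(ii)] There is a $T_c>0$ such that exactly one static planar black brane exists for each $T>T_c$, and none for $T\le T_c$. Its speed of sound obeys $0<c_s^2<1/3$, and $s\to0$ as $T\to T_c$.
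\item[(iii)] As $T\to T_c$, both $\rho$ and $-p$ tend to a constant $\rho_\infty$. One has $\rho_\infty>0$ if $W'>W/2$ somewhere, and $\rho_\infty=0$ otherwise.
\end{itemize}

A statement about $\rho_\infty$ needs a zero of energy, and ours is that of \eqref{trunc}. Unless $4/|\delta|$ is an integer, the series in (i) contributes no constant term to $p$. Moreover $\rho_\infty\propto (J^2)^{4/|\delta|}$ is then not analytic in $J$, so no counterterm analytic in $J$ can change it. Vacuum energies of this kind are familiar in two dimensions \cite{Zam} and in holography \cite{KNP}.\footnote{If $4/|\delta|$ is an integer, one term of the series is constant and a finite counterterm exists. The zero of energy is then a convention, fixed by the choice of $W$. For example, $W=3+\cosh\varphi$ and $W=4\cosh(\varphi/2)$ give the same $U$. For the solvable models below we use the convention that is continuous in $\delta$.}

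The thermal states are the black branes
\be
ds^2=dr^2+e^{2A}\left(-e^{2\chi}dt^2+d\vec x^{\,2}\right),\qquad \chi(\infty)=0 .
\ee
With $V=e^{4A+\chi}$, and a dot for $d/dr$, the field equations are
\be
\ddot V=UV,\qquad \frac{d}{dr}(V\dot\varphi)=-\frac12VU',\qquad V\dot\chi=Q,\qquad \dot V^2-V^2\dot\varphi^2-Q^2=UV^2, \label{eom}
\ee
where $Q$ is constant. The horizon is at $r=0$ and is labeled by a subscript $h$. There $e^{A+\chi}\simeq2\pi Tr$ and $s=e^{3A_h}/4G$, so that $Q=2\pi Te^{3A_h}=8\pi G\,Ts$.

Near the boundary it is convenient to use $\Sigma=VW-\dot V$ and $\Pi=V(W'+\dot\varphi)$. Eqs.~\eqref{eom} give
\be
\dot\varphi=-W'+\frac{\Pi}{V},\qquad \dot V=WV-\Sigma,\qquad \dot\Pi=W''\Pi-W'\Sigma,\qquad
\Big(W+\frac{\dot V}{V}\Big)\Sigma=(W'-\dot\varphi)\Pi-\frac{Q^2}{V}. \label{uv}
\ee
A solution with $\varphi,\dot\varphi\to0$ approaches AdS, where the two modes of $\varphi$ are $e^{-\epsilon r}$ and $e^{-\Delta r}$. After $\Sigma$ is eliminated with the last equation, the variables $e^{\epsilon r}\varphi$, $e^{-4r}V$ and $e^{-\epsilon r}\Pi$ obey a closed system. Since $0<\epsilon<2$, its right-hand side is exponentially small in $r$. These variables therefore converge, locally uniformly in the data at finite $r$, and their limits are analytic in those data. Conversely, the limits and $Q$ determine the solution continuously. In particular $J=\lim e^{\epsilon A}\varphi$ and $\Sigma_\infty=\frac{\epsilon}{4}\lim\varphi\Pi$ exist. The renormalized stress tensor is
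\be
\rho=\frac{3}{32\pi G}\,(Q+\Sigma_\infty),\qquad p=\frac{1}{32\pi G}\,(Q-3\Sigma_\infty). \label{stress}
\ee
It obeys $\rho+p=Ts$ and, at fixed $J$, the first law $d\rho=T\,ds$ \cite{PS}.

In the interior we use first order variables, similar in spirit to those of \cite{GKMN},
\be
\tau=\frac{\dot V}{Q}-1,\qquad \xi=-\frac{V\dot\varphi}{Q},\qquad m=\frac{2\xi}{\tau},\qquad \lambda=\frac2\tau+1-\frac{m^2}{4},\qquad D=\lambda\tau^2=\tau(\tau+2)-\xi^2 .
\ee
The constraint reads $D=UV^2/Q^2$, and $\tau\simeq U_hr^2/2$ near the horizon. With a subscript for $d/d\tau$, Eqs.~\eqref{eom} become
\be
\xi_\tau=\frac g2,\qquad \varphi_\tau=-\frac{\xi}{D},\qquad \chi_\tau=\frac1D,\qquad 4A_\tau=\frac{\tau}{D}. \label{flow}
\ee
Thus $m$ is the mean of $g$ over $[0,\tau]$, and $\varphi_\tau=-m/(2\lambda\tau)$. This is a regular Volterra equation. For each $\varphi_h$ it has a unique local solution, which is analytic in $\tau$ and $\varphi_h$. The additive constant in $A$ is fixed by $J$.

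Property (i) follows by expanding about the AdS-Schwarzschild solution $\varphi_h=0$. That solution has $Q=2(\pi T)^4$ and $\Sigma_\infty=0$, which gives $\sigma$. To first order in $\varphi_h$, Eqs.~\eqref{flow} reduce to the Legendre equation, and $\varphi=\varphi_h\mathsf P_{-\epsilon/4}(1+\tau)$. For large $\tau\simeq2e^{4A}/(\pi T)^4$ the two modes are \cite{HS}
\be
\varphi\simeq J\left[e^{-\epsilon A}-\mathcal R\,(\pi T)^{2\omega}e^{-\Delta A}\right],\qquad JT^{-\epsilon}\propto\varphi_h .
\ee
Hence $\Sigma_\infty=\frac12\epsilon\omega\mathcal RJ^2(\pi T)^{2\omega}$ at this order. Comparing $\rho-3p=3\Sigma_\infty/8\pi G$ with \eqref{trunc} gives \eqref{B}. Finally, $p/T^4$ is an even analytic function of $\varphi_h$, while $JT^{-\epsilon}$ is odd and analytic with a simple zero. So $p/T^4$ is analytic in $J^2T^{\delta}$, and $T\to\infty$ as $\varphi_h\to0$.

\section{Speed of sound and thermodynamic stability}

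We now take any $\varphi_h>0$. As long as $\varphi>0$, it decreases with $\tau$. By (B) we then have
\be
0<g<m<g_h<1,\qquad \lambda>1-m^2,\qquad |\varphi_\tau|<\tfrac14 . \label{basic}
\ee
Our aim is an exact equation for $c_s^2=d\ln T/d\ln s$.

Let $\partial$ denote the derivative with respect to $\varphi_h$ at fixed $\tau$ and $J$, and put $\eta=\partial\varphi$, $\zeta=\partial\xi$. From \eqref{flow},
\be
\zeta_\tau=\frac12g'\eta,\qquad \eta_\tau=-\frac{D+2\xi^2}{D^2}\,\zeta,\qquad \eta(0)=1,\quad\zeta(0)=0 .
\ee
The function $q=4\,\partial(A-A_h)$ obeys $q_\tau=2\tau\xi\zeta/D^2$ and $q(0)=0$. This integrates to
\be
q=\frac{\tau\xi\zeta}{D}-\frac{\tau}{2}(m-g)\,\eta ,
\ee
as one checks using $D_\tau=2\tau+2-g\xi$, the terms with $g'$ canceling. Define $b=q+2\eta/m$, so that $b(0)=2/g_h$. Using $\tau m_\tau=g-m$ one finds
\be
b_\tau=-\frac{q}{\xi^2},\qquad (\lambda q)_\tau=-\frac14(m^2)_\tau\,b .
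\ee
With $n=m^2$, the combination $M=n+4\lambda q/b$ therefore satisfies
\be
M_\tau=\frac{(M-n)^2}{nD},\qquad \frac{b_\tau}{b}=-\frac{M-n}{nD},\qquad M(0)=g_h^2 . \label{ric}
\ee
We shall see that the boundary value of $M$ is $1-3c_s^2$. Stability thus requires that $M$ never reach $1$.

To show this, introduce $P$ and $f$ through
\be
P=\frac{m-g}{m(1-n)}>0,\qquad M=\frac{n(1+\tau f)}{1+n\tau f}.
\ee
We work on the largest interval $0<\tau<\tau_*$ on which $\varphi>0$, $b>0$ and $M<1$. There $M$ is an increasing function of $f$, and $\tau n_\tau=-2n(1-n)P$. The first of Eqs.~\eqref{ric} becomes
\be
\tau f_\tau=\mathcal F(f)\equiv\frac{2P}{\tau}-(1-2P)f+\frac{1-n}{\lambda}f^2 . \label{feq}
\ee
Differentiating $g=m-m(1-n)P$ and the definition of $\lambda$ gives
\be
\tau P_\tau=-P+(1-3n)P^2+\frac{g'}{2\lambda(1-n)},\qquad \tau\lambda_\tau=-\frac2\tau+\frac12n(1-n)P . \label{Peq}
\ee
Condition (B) bounds the term with $g'$,
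\be
\frac{g'}{2(1-n)}\le\frac{1-g^2}{4(1-n)}=\frac14\left[1+2nP-n(1-n)P^2\right]. \label{gbound}
\ee
Now consider the function $\bar f=\frac12-\lambda P$. Substituting \eqref{Peq} and \eqref{gbound} we obtain
\begin{align}
\tau\bar f_\tau-\mathcal F(\bar f)&\ge\frac{\lambda-1+n}{4\lambda}-\frac32nP+n\Big(4\lambda-\frac{1-n}{4}\Big)P^2\nonumber\\
&=\frac{1}{2\lambda\tau}+\frac{3n}{16\lambda}(1-4\lambda P)^2+n\Big(\lambda-\frac{1-n}{4}\Big)P^2>0 . \label{super}
\end{align}

At the horizon $q=O(\tau^2)$, so $f$ is regular. Eq.~\eqref{Peq} gives $P\simeq P_1\tau$ with $2P_1=g_h'/[4(1-g_h^2)]\le1/8$. Then \eqref{feq} gives $0<f(0)=2P_1\le1/8$, while $\bar f(0)=\frac12-2P_1\ge3/8$. The function $f$ cannot reach zero, because $\mathcal F(0)>0$. It cannot reach $\bar f$, because of \eqref{super}. Hence
\be
0<f<\bar f<\tfrac12 . \label{trap}
\ee

This inequality first shows that $\tau_*=\infty$. From $\lambda P<1/2$ and \eqref{basic} we get $g>m/2$, so $m\sqrt\tau$ increases and $\varphi$ cannot vanish at finite $\tau$. On a finite interval \eqref{trap} also keeps $M$ away from $1$, and then \eqref{ric} keeps $b$ away from zero.

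Next, $\varphi\to0$ as $\tau\to\infty$, since otherwise $\varphi_\tau=-m/(2\lambda\tau)$ would not be integrable. Then $m<2g\to0$ as well, and the solution is asymptotically AdS. Its source $J$ is positive. Indeed, $J=0$ would give $m=O(\tau^{-\Delta/4})$ with $\Delta>2$, whereas $m\sqrt\tau$ increases. By symmetry $\varphi_h<0$ gives $J<0$. The black branes with a given $J>0$ are therefore labeled by $0<\varphi_h<\infty$. Since $m\propto\tau^{-\epsilon/4}$ at large $\tau$, the function $1/(nD)$ is integrable at infinity, and \eqref{ric} gives $0<b_\infty<2/g_h$.

Finally, let $\bar M<1$ be the value of $M$ that corresponds to $\bar f$. By \eqref{super} and \eqref{trap}, $\bar M_\tau>(\bar M-n)^2/(nD)$ and $\bar M>M>n$. The difference $\bar M-M$ is thus positive and increasing. As $M$ also increases, we conclude that $g_h^2<M_\infty<1$.

It remains to identify the boundary values. For large $\tau$ one has $Q\tau\simeq4e^{4A}$, $\varphi\simeq Je^{-\epsilon A}$ and $m\simeq\epsilon\varphi/2$. The first relation gives $4\,\partial A\to\partial\ln Q=\partial\ln T+3\,\partial A_h$. The other two give $2\eta/m\to-\partial\ln Q$. Hence $q_\infty=\partial\ln T-\partial A_h$ and $b_\infty=-4\,\partial A_h$, so that $M_\infty=4q_\infty/b_\infty=1-3c_s^2$. We have shown that for all $\varphi_h>0$
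\be
0<c_s^2<\frac{1-g_h^2}{3},\qquad 0<-\partial\ln s<\frac{3}{2g_h}. \label{cs}
\ee
In particular $T$ and $s$ decrease strictly with $\varphi_h$, and the specific heat is positive. The upper limit on $c_s^2$ is the adiabatic estimate of Gubser and Nellore \cite{GN}. That $c_s^2<1/3$ at high temperature was shown in \cite{HS,CCN}.

\section{Limiting temperature and the emergent CC}

Multiplying the two inequalities in \eqref{cs} gives
\be
0<-\partial\ln T<\frac{1-g_h^2}{2g_h}.
\ee
By (C) the right-hand side is integrable at large $\varphi_h$. So $T$ decreases from infinity to a limit $T_c>0$.

To follow the entropy, let $T_*=(3s/4\sigma)^{1/3}=e^{A_h}/\pi$. This is the temperature of the undeformed CFT at the same entropy density. Let $D_1=\tau(2+3\tau/4)$ be the value of $D$ at $m=1$. Near the horizon $\chi=-\int_\tau^\infty d\tau/D\simeq\frac12\ln(3\tau/8)+I$, where $I=\int_0^\infty(1/D_1-1/D)\,d\tau$. Comparing with $e^{A+\chi}\simeq2\pi Tr$ yields
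\be
T^2=\frac{3}{64}\,e^{2I}\,U_h\,T_*^2,\qquad 1<e^{2I}<\frac43 , \label{TT}
\ee
where the limits correspond to $m=1$ and $m=0$. Since $U_h\to\infty$ as $\varphi_h\to\infty$, we get $s\to0$. This completes the proof of (ii). Note also that $m\to1$ at fixed $\tau$ by \eqref{basic}, so $I\to0$ by dominated convergence.

The first law now shows that $\rho$ has a finite limit $\rho_\infty$, and $p=Ts-\rho$ tends to $-\rho_\infty$. Thus $Q\to0$ and $\Sigma_\infty$ converges. Near the boundary the black branes therefore converge to a vacuum solution, with $Q=0$ and the same $J$. To continue it inward, use $X=-V\dot\varphi/\dot V=m\tau/[2(\tau+1)]$, which obeys
\be
\frac{dX}{d\varphi}=\left[1-X^2-\frac{1}{(1+\tau)^2}\right]\left(1-\frac{g}{2X}\right),\qquad \frac{d\ln V}{d\varphi}=-\frac1X .
\ee
At fixed $\varphi$ we have $\tau>4(\varphi_h-\varphi)\to\infty$. By \eqref{basic}, $X$ stays away from $0$ and $1$ on compact intervals of $\varphi>0$. The convergence thus extends to all $\varphi>0$, and the limit satisfies
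\be
\frac{d}{d\varphi}\,\mathrm{artanh}\,X=1-\frac{g}{2X},\qquad \frac g2\le X\le\frac12 . \label{vac}
\ee
Being a limit of black branes, this vacuum meets Gubser's criterion for an acceptable singularity \cite{Gubser}.

The vacuum is the only positive solution of the differential equation \eqref{vac} that stays bounded away from $1$ as $\varphi\to\infty$. For two solutions $X_1>X_2$, the difference $\mathrm{artanh}X_1-\mathrm{artanh}X_2$ has derivative $g(X_1-X_2)/(2X_1X_2)$. If both stayed away from $1$, the difference would be bounded and would also grow exponentially.

We compare the vacuum with $X_W=W'/W$, in the manner of the Bogomolny argument of \cite{Townsend}. Since $U>0$ and $U'=2W'(W-W'')>0$, we have $0<X_W<1$ for $\varphi>0$. Differentiating $U=W^2(1-X_W^2)$ shows that $X_W$ solves the same differential equation as $X$. On the vacuum, Eqs.~\eqref{eom} give
\be
\Sigma=V\sqrt U\left[\frac{1}{\sqrt{1-X_W^2}}-\frac{1}{\sqrt{1-X^2}}\right],\qquad
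\dot\Sigma=VU\left[\cosh\left(\mathrm{artanh}X_W-\mathrm{artanh}X\right)-1\right]\ge0 .
\ee
If $X_W\le1/2$ everywhere, uniqueness gives $X=X_W$, so $\Sigma=0$ and $\rho_\infty=0$. If $X_W>1/2$ at some point, then $\Sigma>0$ there. It can only grow toward the boundary, so $\rho_\infty=3\Sigma_\infty/32\pi G>0$. This proves (iii). The emergent CC appears exactly when the zero energy flow generated by $W$ is too steep to be reached by cooling.

The vacuum also determines $T_c$. On a black brane, \eqref{flow} and \eqref{basic} give
\be
0<-\frac{d}{d\varphi}\ln\left(e^{2A}U\right)=\frac1m-g<\frac1g-g .
\ee
The bound is integrable at infinity and independent of $\varphi_h$. Hence $e^{2A_h}U_h$ tends to the large $\varphi$ limit of $e^{2A}U$ in the vacuum. With \eqref{TT} and $I\to0$,
\be
(\pi T_c)^2=\frac{3}{64}\lim_{\varphi\to\infty}\left(e^{2A}U\right)_{\rm vac}. \label{Tc}
\ee

\section{A solvable model for every $\delta$}

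For any $2<\Delta<4$ let us take
\be
W=\Delta+(4-\Delta)\cosh\varphi,\qquad U=2(4+\omega^2)+2(4-\omega^2)\cosh\varphi . \label{model}
\ee
A direct calculation gives
\be
1-g^2=\frac{4(4+\omega^2)}{U}-\frac{64\omega^2}{U^2},\qquad g'=\frac{2(4+\omega^2)}{U}-\frac{64\omega^2}{U^2}. \label{gmodel}
\ee
Since $U\ge16$ and $0<\omega<2$, we have $g'>0$ and $1-g^2-2g'=64\omega^2/U^2>0$. Conditions (A)--(C) hold, and $W'/W\to1$, so $\rho_\infty>0$. The inequalities are strict, and they survive adding to $W$ a small multiple of $\varphi^4e^{-\varphi^2}$ times any even polynomial. The class of theories with an emergent CC is thus infinite dimensional.

The potential \eqref{model} is known to be integrable in scalar field cosmology \cite{FSS}, and the same substitution solves the vacuum equations here. With $u=\sqrt V\cosh(\varphi/2)$ and $v=\sqrt V\sinh(\varphi/2)$, Eqs.~\eqref{eom} at $Q=0$ become
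\be
\ddot u=4u,\qquad \ddot v=\omega^2v,\qquad \dot u^2-4u^2=\dot v^2-\omega^2v^2 .
\ee
Consider the solution
\be
u=\frac c2\sinh2r,\qquad v=\frac c\omega\sinh\omega r,\qquad c>0 .
\ee
The ratio $v/u=\tanh(\varphi/2)$ decreases from $1$ to $0$, so $X>0$. As $r\to0$ one has $V=u^2-v^2\simeq c^2\epsilon\Delta\,r^4/3$ and $e^{-\varphi}\propto r^2$, so $X\to1/2$. By uniqueness this is the required vacuum.

At large $r$ we have $V\simeq c^2e^{4r}/16$ and $\varphi\simeq(4/\omega)e^{-\epsilon r}$, which gives $J=(4/\omega)(c^2/16)^{\epsilon/4}$. Since $VW=4u^2-2\omega v^2$,
\be
\Sigma=2u(2u-\dot u)-2v(\omega v-\dot v)\;\longrightarrow\;-\frac{c^2}{2}+\frac{c^2}{\omega}=\frac{\epsilon c^2}{2\omega}.
\ee
At small $r$ we have $U=\ddot V/V\simeq12/r^2$, so $e^{2A}U\to12c\sqrt{\epsilon\Delta/3}$. Eqs.~\eqref{Tc} and \eqref{stress} then yield
\be
T_c=\frac{(27\epsilon\Delta)^{1/4}}{2\pi}\left(\frac{\omega J}{4}\right)^{1/\epsilon},\qquad
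\rho_\infty=\frac{4\epsilon}{\omega}\frac{\sigma}{\pi^4}\left(\frac{\omega J}{4}\right)^{4/\epsilon}=\frac{256\,\sigma T_c^4}{27(4+\delta)(8+\delta)} . \label{exact}
\ee
Together with \eqref{B}, this expresses all the parameters through $G$, $\Delta$ and $J$.

We can now test the truncation. The ratio of the first order limiting temperature to the exact one obeys
\be
\left(\frac{T_1}{T_c}\right)^{2\epsilon}=12\,\mathcal R\left(\frac{16}{27\epsilon\Delta}\right)^{\epsilon/2}.
\ee
Thus $T_1/T_c\to2/\sqrt3$ as $\delta\to-4$, and $T_1/T_c\simeq1.10$ at $\delta=-2$, while $T_1/T_c\to0$ as $\delta\to0$. The truncation fails for small $|\delta|$, where it predicts $\rho_\infty/\sigma T_1^4\to0$ and the exact ratio $\rho_\infty/\sigma T_c^4$ tends to $8/27$. For $\delta\to-4$ both calculations give $\rho_\infty\simeq\omega\sigma J^2/2\pi^4$, which checks \eqref{exact} against the independent result \eqref{B}.

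The range $-4<\delta<0$ contains the range used in \cite{ABK,More}. It cannot be continued below $\delta=-4$, that is to $\Delta<2$. In that case no counterterm depends on $J$, and the vacuum energy is the minimum of a Hamiltonian linear in $J$, hence concave in $J$. It is also proportional to $J^{4/(4-\Delta)}$, with an exponent larger than one, so it cannot be positive.

\section{Evolution in FLRW Universe and BBN/CMB constraints}

Let the sector couple to ordinary matter only through four-dimensional gravity. As in \cite{ABK} we assume local equilibrium, which requires $H\ll T$. Today $H/T_c\sim10^{-30}\sigma^{1/4}$. The continuity equation and the first law give $s\propto a^{-3}$, so that $T_*\propto1/a$ and
\be
\rho_*\equiv\sigma T_*^4\propto a^{-4},\qquad \rho=\rho_\infty+\int_0^sT\,ds .
\ee
By (i) and (ii), each $0<a<\infty$ corresponds to exactly one black brane. At early times $\rho/\rho_*\to1$, and the sector tracks radiation. At late times $T\to T_c$ and $\rho\to-p\to\rho_\infty$. Whenever $W'>W/2$ somewhere, a flat Universe that also contains dust and radiation therefore tends to de Sitter space. At all times $\rho+p>0$ and $0<c_s^2<1/3$, so the fluid is not phantom and its sound waves have no gradient instability.

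For the model \eqref{model} we can bound the whole history. Eqs.~\eqref{cs}, \eqref{gmodel} and \eqref{TT} give
\be
\frac{d\ln T}{d\ln T_*}=3c_s^2<\frac{32}{U_h}<\frac{2T_*^2}{T^2}.
\ee
Integrating from $T_*=0$ we find $T_c^2<T^2<T_c^2+2T_*^2$. We multiply by $s^2$ and use \eqref{exact} to obtain
\be
\kappa^2\rho_\infty^{1/2}\rho_*^{3/2}<(\rho+p)^2<\kappa^2\rho_\infty^{1/2}\rho_*^{3/2}+\frac{32}{9}\rho_*^2,\qquad
\kappa=\left[\frac{(4+\delta)(8+\delta)}{3}\right]^{1/4}. \label{cons}
\ee
For $\rho_*\ll\rho_\infty$ this gives $1+w\simeq\kappa\,(\rho_*/\rho_\infty)^{3/4}\propto(1+z)^3$. It is the all orders version of the consistency relation of \cite{More}. There $\kappa$ is replaced by $\frac43[3(4+\delta)/(-\delta)]^{1/4}$, which diverges as $\delta\to0$ and makes small $|\delta|$ the best case for detection. The exact coefficient never exceeds $(32/3)^{1/4}\simeq1.81$.

Since $3c_s^2<1$ and $T/T_*\to1$ at high temperature, $T>T_*$ at all times, and hence $\rho>\rho_*$. A limit on $N_{eff}$ therefore bounds $\rho_*$ however slowly the sector approaches the CFT. We take the values used in \cite{ABK}: $\rho/\rho_r\le0.086$ at recombination, and present density parameters $8.97\times10^{-5}$ for radiation and $0.6911$ for DE. With $\rho_0$ the present DE density, they give
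\be
x\equiv\frac{\rho_*}{\rho_0}<1.12\times10^{-5}(1+z)^4 .
\ee
For $z\ge0$ we have $\rho\ge\rho_0>\rho_\infty$, and \eqref{cons} implies $(1+w)^2<\sqrt{32/3}\,x^{3/2}+32x^2/9$. Thus for every $-4<\delta<0$
\be
0<1+w<3.6\times10^{-4}\quad\text{today},\qquad 0<1+w<10^{-2}\quad\text{for } 0\le z\le2 .
\ee

\section{Conclusions}

We have shown that emergent DE from a deformed CFT does not depend on truncating the equation of state. In every theory obeying (A)--(C), a single thermodynamically stable branch leads from the hot CFT to a limiting temperature. The energy that remains is positive if and only if $W'>W/2$ somewhere. The family \eqref{model} realizes the mechanism for all $-4<\delta<0$, with $\sigma$, $B$, $T_c$ and $\rho_\infty$ in closed form, and gives a bound on $1+w$ that is uniform in $\delta$.

The exact treatment also limits what can be claimed. The limiting temperature is not generic among Einstein-scalar theories, since it needs linear dilaton asymptotics \cite{Gursoy}. The emergent CC is the vacuum energy of the deformed theory, and its size is set by $J$. We have therefore not explained the coincidence problem or the absence of a bare CC, and we make no claim about the no-dS conjecture. Moreover, the curvature at the horizon grows as $s\to0$, so at finite $N$ the classical description eventually ends. It would be interesting to compute the corrections in that regime, and to find a string construction that satisfies our conditions.

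\end{document}
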